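\documentclass[11pt]{article}
\usepackage{microtype,a4wide}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\pivot{\wedge}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\rank{\operatorname{rank}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\F}{{\cal F}}

\begin{document}
\title{Computing Pivot-Minors via Half Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a fixed graph~$H$, the {\sc $H$-Pivot-Minor} problem asks whether edge pivots and vertex deletions can turn an input graph into a copy of~$H$.
Dabrowski, Dross, Jeong, Kant\'e, Kwon, Oum and Paulusma gave certifying polynomial-time algorithms for this problem when $H$ is an induced subgraph of $P_3+tP_1$, a star, or a graph on at most four vertices other than $K_4$ and $C_3+P_1$.
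We give a short, self-contained proof of their theorem.
All of its bipartite cases follow from one new statement, proved by a rank count in under a page: if $H$ is a pivot-minor of a path, then the $H$-pivot-minor-free graphs are characterized by finitely many forbidden induced subgraphs.
This statement also covers every forest of caterpillars.
\end{abstract}

\section{Introduction}\label{s-intro}

Every containment relation on graphs comes with a recognition problem: fix a graph~$H$ and decide whether an input graph contains it.
For induced subgraphs, exhaustive search takes polynomial time.
For minors, a copy of~$H$ may be spread over arbitrarily many vertices, and the polynomial-time algorithm of Robertson and Seymour~\cite{RS95} rests on a deep structure theory.
We show that for pivot-minors there is a large family of graphs~$H$ that cannot be spread out in this way, so that exhaustive search is again enough.

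\subsection{Our Focus}

Let $uv$ be an edge of a graph~$G$.
To \emph{toggle} a pair of vertices is to reverse its adjacency.
The graph $G\pivot uv$, obtained by \emph{pivoting}~$uv$, is formed in two steps.
First toggle every pair of vertices outside $\{u,v\}$ whose neighbourhoods in $\{u,v\}$ are non-empty and different.
Then exchange the names of $u$ and~$v$.
The \emph{pivot-minors} of~$G$ are the graphs reachable from~$G$ by pivots and vertex deletions.
We call $G$ \emph{$H$-pivot-minor-free} if none of them is isomorphic to~$H$.

The problem {\sc $H$-Pivot-Minor} is to decide whether an input graph~$G$ has a pivot-minor isomorphic to the fixed graph~$H$.
As in~\cite{DDJKKOP23}, an algorithm for it is \emph{certifying} if it supports each positive answer with an \emph{$H$-pivot-minor-sequence}, that is, a list of pivots and deletions that turns $G$ into a copy of~$H$.
We write $\F_H$ for the set of graphs that have a pivot-minor isomorphic to~$H$ and are minimal with this property under taking induced subgraphs.

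\subsection{Related Work}

Pivot-minors are a basic tool in the theory of rank-width~\cite{Ou05}, and Oum~\cite{Ou17} asked for the complexity of {\sc $H$-Pivot-Minor}.
For recent progress on the corresponding question for vertex-minors, see Barabash et al.~\cite{BGMMW26}.
Dabrowski et al.~\cite{DDJKKOP23}, extending their conference paper~\cite{DDJKKOP18}, showed that the problem is \NP-complete when $H$ belongs to the input.
Their main theorem concerns fixed~$H$.

\begin{theorem}[{\cite[Theorem~1.1]{DDJKKOP23}}]\label{t-main}
{\sc $H$-Pivot-Minor} has a certifying polynomial-time algorithm in each of the following cases:
\begin{itemize}
\item $H$ is an induced subgraph of $P_3+tP_1$, where $t\ge 0$;
\item $H$ is the star $K_{1,t}$, where $t\ge 1$;
\item $H$ has at most four vertices and is neither $K_4$ nor $C_3+P_1$.
\end{itemize}
\end{theorem}

Their proof takes the graphs~$H$ one family at a time.
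It adapts a notion of uniqueness due to Geelen and Oum~\cite{GO09} and, with the help of twelve lemmas, bounds the size of the graphs in~$\F_H$ separately for $tP_1$, $P_2+tP_1$, $K_{1,t}$ and $P_3+tP_1$.
It then determines $\F_H$ for the remaining small graphs.
For $H=2P_2$, this takes a long case analysis with nine forbidden induced subgraphs.

\subsection{Our Results}

We reprove Theorem~\ref{t-main} in full.
The only property of its bipartite graphs~$H$ that we need is that each is a pivot-minor of a path.

\begin{theorem}\label{t-path}
Let $H$ be an $h$-vertex graph isomorphic to a pivot-minor of $P_{2k-1}$, where $h,k\ge 1$.
Then every graph in $\F_H$ has at most $4^h(k-1)+2h$ vertices.
\end{theorem}

Kwon and Oum~\cite{KO14a} showed that the pivot-minors of paths are exactly the bipartite graphs of linear rank-width at most~$1$.
So Theorem~\ref{t-path} reaches well beyond Theorem~\ref{t-main}: it applies, for example, to all forests of caterpillars.
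Our proofs do not use their characterization.

The idea is as follows.
Pivot a graph of $\F_H$ until $H$ appears as an induced subgraph, and sort the other vertices into classes by their neighbours in~$H$.
Two pivots between the same two classes have cancelling effects on~$H$, so minimality forbids an induced~$2P_2$ between two classes.
If the edges between two classes had large rank, they would therefore contain a large half graph, and hence a long path as a pivot-minor.
This also contradicts minimality.
So the adjacency matrix has bounded rank.
But it has an invertible principal submatrix that misses at most $h$ vertices, so the graph is small.

The plan of bounding the graphs in $\F_H$, the division into classes, and the observation that the classes are independent sets all come from~\cite{DDJKKOP23}.
That half graphs have long paths as pivot-minors was shown by Kwon and Oum~\cite[Lemma~2.8]{KO14b}.
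What we add is the cancellation of two pivots and the rank count, which together remove all dependence on the shape of~$H$.

Section~\ref{s-prelim} describes pivots in terms of matrices, and Section~\ref{s-path} proves Theorem~\ref{t-path}.
Section~\ref{s-small} treats the three non-bipartite graphs of Theorem~\ref{t-main}, by a condensed form of the arguments in~\cite{DDJKKOP23}.
Section~\ref{s-proof} deduces Theorem~\ref{t-main}, and Section~\ref{s-con} discusses the limits of the method.

\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple.
We use $P_n$, $C_n$ and $K_n$ for the $n$-vertex path, cycle and complete graph, $+$ for disjoint union, and $G[W]$ for the subgraph of $G$ induced by~$W$.
Adding to a triangle a vertex with exactly one neighbour gives the \emph{paw}, and adding one with exactly two neighbours gives the \emph{diamond}.
Graphs related by a sequence of pivots are \emph{pivot-equivalent}.

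All matrices are over $\mathrm{GF}(2)$.
For a matrix $M$ with rows and columns indexed by a set~$V$, let $M[X,Y]$ be its $X\times Y$ submatrix, and let $M[X]=M[X,X]$.
The empty matrix counts as invertible.
If $M[X]$ is invertible, then the \emph{principal pivot transform} $M*X$ is defined by
\begin{equation}\label{e-ppt}
M=\begin{pmatrix}P&Q\\ R&S\end{pmatrix},\qquad
M*X=\begin{pmatrix}P^{-1}&P^{-1}Q\\ RP^{-1}&S+RP^{-1}Q\end{pmatrix},
\qquad\text{where } P=M[X].
\end{equation}
The next two lemmas are standard. They go back to Tucker~\cite{Tu60}; see also~\cite{BHH12} and \cite[Section~2.2]{CO26}.
We include the usual proofs.

\begin{lemma}\label{l-tucker}
Let $M[X]$ be invertible and let $Z\subseteq V$.
Then $(M*X)[Z]$ is invertible if and only if $M[X\sd Z]$ is, and in that case $(M*X)*Z=M*(X\sd Z)$.
\end{lemma}

\begin{proof}
Let $L(M)=\{(p,Mp): p\in \mathrm{GF}(2)^V\}$.
For $W\subseteq V$, let $\sigma_W$ be the map that exchanges the $W$-coordinates of the two vectors in a pair.
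If $M[W]$ is invertible, then solving $q=Mp$ for the $W$-coordinates of $p$ gives $\sigma_W L(M)=L(M*W)$.
If not, choose $p\ne 0$ supported on $W$ such that $Mp$ vanishes on~$W$.
Then $\sigma_W(p,Mp)$ has first vector zero and second vector non-zero, so $\sigma_WL(M)$ is not of the form $L(M')$.
Both assertions now follow from $\sigma_Z L(M*X)=\sigma_Z\sigma_X L(M)=\sigma_{X\sd Z}L(M)$.
\end{proof}

Let $G$ be a graph with adjacency matrix $A=(a_{xy})$.
We call $X\subseteq V(G)$ \emph{non-singular in $G$} if $A[X]$ is invertible.

\begin{lemma}\label{l-pivot}
If $uv\in E(G)$, then $G\pivot uv$ has adjacency matrix $A*\{u,v\}$.
The adjacency matrices of the graphs pivot-equivalent to $G$ are exactly the matrices $A*X$ with $X$ non-singular in~$G$, and $A*X$ is reached by $\abs{X}/2$ pivots.
\end{lemma}

\begin{proof}
For $X=\{u,v\}$ we have $P^{-1}=P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
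So \eqref{e-ppt} exchanges the roles of $u$ and $v$, and adds $a_{xu}a_{vy}+a_{xv}a_{uy}$ to the entry $a_{xy}$ for $x,y\notin X$.
This term is $1$ exactly when the neighbourhoods of $x$ and $y$ in $\{u,v\}$ are non-empty and different, which proves the first assertion.
By Lemma~\ref{l-tucker}, every sequence of pivots therefore produces a matrix $A*X$.
Conversely, a non-empty non-singular set $X$ contains an edge~$uv$.
By Lemma~\ref{l-tucker}, $A*X=(A*\{u,v\})*(X\setminus\{u,v\})$, and we finish by induction on~$\abs{X}$.
\end{proof}

We write $G\pivot X$ for the graph with adjacency matrix $A*X$.
It is immediate from~\eqref{e-ppt} that
\begin{equation}\label{e-local}
(G\pivot X)[W]=G[W]\pivot X\qquad\text{whenever } X\subseteq W\subseteq V(G).
\end{equation}
In particular, deletions can be postponed until after all pivots.
Hence the pivot-minors of $G$ are exactly the graphs $(G\pivot X)[Y]$.

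\section{When $\mathbf{H}$ Is a Pivot-Minor of a Path}\label{s-path}

The \emph{half graph} $B_k$ has vertices $a_1,\ldots,a_k,b_1,\ldots,b_k$, and its edges are the pairs $a_ib_j$ with $j\le i$.
We need two well-known facts about it; Figure~\ref{f-half} illustrates the first.

\begin{figure}
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=black!50,inner sep=0pt,minimum width=4pt}]
\foreach \s in {0,1} {\foreach \i in {1,2,3,4} {
  \node[v,label=above:$a_{\i}$] (a\s\i) at (6*\s+\i,1) {};
  \node[v,label=below:$b_{\i}$] (b\s\i) at (6*\s+\i,0) {};}}
\foreach \i in {1,2,3,4} {\foreach \j in {1,...,\i} {\draw (a0\i)--(b0\j);}}
\draw (b11)--(a11)--(b12)--(a12)--(b13)--(a13)--(b14)--(a14);
\end{tikzpicture}
\caption{The half graph $B_4$ (left) and the path $B_4\pivot V(B_4)$ (right).}\label{f-half}
\end{figure}

\begin{lemma}\label{l-half}
Let $k\ge 1$.
\begin{enumerate}[label=\rm(\roman*)]
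\item The set $V(B_k)$ is non-singular in $B_k$, and $B_k\pivot V(B_k)$ is isomorphic to $P_{2k}$.
\item If a bipartite graph has no induced $2P_2$ and its biadjacency matrix has rank at least~$k$, then it has an induced $B_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The biadjacency matrix $T$ of $B_k$ is lower triangular, with ones on and below the diagonal.
Its inverse has ones exactly in the positions $(i,i)$ and $(i,i-1)$.
So the inverse of $\left(\begin{smallmatrix}0&T\\T^{\top}&0\end{smallmatrix}\right)$ is the adjacency matrix of the path $b_1a_1b_2a_2\cdots b_ka_k$.

(ii) Take an invertible $k\times k$ submatrix of the biadjacency matrix.
The supports of its rows are distinct and non-empty.
They are also nested, since two incomparable supports would give an induced~$2P_2$.
So their sizes are $1,2,\ldots,k$, and the submatrix equals $T$ up to the order of its rows and columns.
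\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-path}]
Let $G\in\F_H$.
Choose $X$ and $Y$ such that $G'=G\pivot X$ induces a copy of $H$ on~$Y$, and let $A'$ be the adjacency matrix of~$G'$.
By~\eqref{e-local} and the minimality of $G$, we have $V(G)=X\cup Y$.
So the set $U=V(G)\setminus Y$ is contained in~$X$.
Minimality also gives the following.
\begin{itemize}
\item[($\ast$)] If $Z\subseteq U$ is non-singular in $G'$ and $z\in Z$, then $(G'\pivot Z)-z$ is $H$-pivot-minor-free.
\end{itemize}
Indeed, $G'\pivot Z=G\pivot(X\setminus Z)$ by Lemma~\ref{l-tucker}.
So by~\eqref{e-local}, the graph in~$(\ast)$ equals $(G-z)\pivot(X\setminus Z)$, which is pivot-equivalent to $G-z$.

Partition $U$ into at most $2^h$ \emph{classes}, two vertices being in the same class if they have the same neighbours in~$Y$ in the graph $G'$.
Pivoting an edge $uv$ of $G'[U]$ toggles a set of pairs in~$Y$ that depends only on the classes of $u$ and~$v$.
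We apply $(\ast)$ three times.

\medskip\noindent
\textbf{(1)} \emph{Every class is independent in $G'$.}
Pivoting an edge $uv$ inside a class toggles no pair in~$Y$.
So $G'\pivot uv$ still induces $H$ on $Y$, contrary to $(\ast)$ for $Z=\{u,v\}$.

\medskip\noindent
\textbf{(2)} \emph{For distinct classes $C$ and $D$, the bipartite graph $G'[C\cup D]$ has no induced $2P_2$.}
Suppose that the edges $uv$ and $u'v'$ form one, with $u,u'\in C$ and $v,v'\in D$.
Neither $u'$ nor $v'$ has a neighbour in $\{u,v\}$, so pivoting $uv$ leaves their neighbourhoods unchanged.
We can therefore pivot $u'v'$ next, and this toggles the same pairs in $Y$ a second time.
So $G'\pivot Z$ still induces $H$ on $Y$ for $Z=\{u,v,u',v'\}$, contrary to~$(\ast)$.

\medskip\noindent
\textbf{(3)} \emph{For all classes $C$ and $D$, we have $\rank A'[C,D]\le k-1$.}
Otherwise $C\ne D$ by~(1), and by (2) and Lemma~\ref{l-half}(ii), some $Z\subseteq C\cup D$ induces $B_k$ in~$G'$.
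By Lemma~\ref{l-half}(i) and~\eqref{e-local}, $G'\pivot Z$ induces $P_{2k}$ on~$Z$.
Deleting an end $z$ of this path leaves $P_{2k-1}$, which has a pivot-minor isomorphic to~$H$, contrary to~$(\ast)$.

\medskip
The classes cut $A'[U]$ into at most $4^h$ blocks, so $\rank A'[U]\le 4^h(k-1)$ by~(3).
On the other hand, $A'[X]$ is invertible by~\eqref{e-ppt}, and we get $A'[U]$ from it by deleting $\abs{X\cap Y}$ rows and as many columns.
Hence
\[
4^h(k-1)\ \ge\ \rank A'[U]\ \ge\ \abs{X}-2\abs{X\cap Y}\ =\ \abs{U}-\abs{X\cap Y}\ \ge\ \abs{V(G)}-2h. \qedhere
\]
\end{proof}

\begin{theorem}\label{t-alg}
If $H$ is a pivot-minor of a path, then {\sc $H$-Pivot-Minor} has a certifying polynomial-time algorithm.
\end{theorem}

\begin{proof}
Let $c$ be the bound in Theorem~\ref{t-path}, and let $G$ be an input graph on $n$ vertices.
For each of the $O(n^c)$ pairs $X,Y\subseteq V(G)$ with $\abs{X\cup Y}\le c$, test whether $X$ is non-singular and $G[X\cup Y]\pivot X$ induces a copy of $H$ on~$Y$.
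If $G$ has a pivot-minor isomorphic to~$H$, then it has an induced subgraph in~$\F_H$, so some pair passes the test.
Conversely, a pair that passes yields an $H$-pivot-minor-sequence: perform the $\abs{X}/2$ pivots from Lemma~\ref{l-pivot} and delete the vertices outside~$Y$.
\end{proof}

\section{When $\mathbf{H}$ Is the Triangle, the Paw or the Diamond}\label{s-small}

The two characterizations in this section are those of \cite[Propositions~5.1 and~5.4]{DDJKKOP23}.
We derive both from one lemma.

\begin{lemma}\label{l-triangle}
Let $D$ be a connected graph.
Every graph pivot-equivalent to $D$ is connected, is bipartite exactly when $D$ is, and is complete exactly when $D$ is.
If $D$ is not bipartite, then we can find in polynomial time a sequence of pivots that creates a triangle.
\end{lemma}

\begin{proof}
Pivoting $uv$ alters only the component containing $uv$, so it keeps a disconnected graph disconnected.
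In a complete graph it toggles no pair.
In a bipartite graph it toggles only pairs with one vertex on each side.
Since pivoting $uv$ twice restores the graph, the first assertion follows.

For the second, find an odd cycle and shorten it along chords until it is an induced odd cycle~$C$.
If $C$ has length at least~$5$, let $x,u,v,y$ be consecutive vertices on it.
Pivoting $uv$ adds the edge $xy$ and toggles no other pair in $V(C)\setminus\{u,v\}$.
This gives an induced odd cycle that is shorter by two, and we repeat.
\end{proof}

\begin{proposition}\label{p-small}
Let $G$ be a graph.
\begin{enumerate}[label=\rm(\roman*)]
\item $G$ is $C_3$-pivot-minor-free if and only if it is bipartite.
\item For $H\in\{\text{paw},\text{diamond}\}$, the graph $G$ is $H$-pivot-minor-free if and only if each of its components is bipartite or complete.
\end{enumerate}
When the condition fails, a corresponding pivot-minor-sequence can be found in polynomial time.
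\end{proposition}

\begin{proof}
Each condition is preserved by deletions and, by Lemma~\ref{l-triangle}, by pivots.
It fails for the excluded graph, so it is sufficient.
If the condition in (i) fails, then Lemma~\ref{l-triangle} produces a triangle.

Now suppose that a component is neither bipartite nor complete.
By Lemma~\ref{l-triangle}, we can pivot it into a connected, non-complete graph with a triangle.
Extend the triangle greedily to a maximal clique~$K$.
Some vertex $w\notin K$ has a neighbour $p\in K$, and by maximality it has a non-neighbour $q\in K$.
Choose $r\in K\setminus\{p,q\}$.
Then $\{p,q,r,w\}$ induces a diamond if $rw$ is an edge, and a paw otherwise.
Pivoting $pq$ toggles $rw$, and so turns either graph into the other.
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-proof}

A non-bipartite graph on at most four vertices contains a triangle, so it is $C_3$, $C_3+P_1$, the paw, the diamond or~$K_4$.
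The theorem excludes two of these.
Proposition~\ref{p-small} gives the algorithm for the other three, since its conditions can be tested in polynomial time.

Every other graph $H$ in the theorem is a disjoint union of paths, a star or~$C_4$.
A disjoint union of paths is an induced subgraph of a path.
The star $K_{1,t}$ is induced in $B_t$ by $\{a_t,b_1,\ldots,b_t\}$, and $C_4$ is induced in $B_3$ by $\{a_2,a_3,b_1,b_2\}$.
By Lemma~\ref{l-half}(i), these are pivot-minors of $P_{2t}$ and~$P_6$, respectively.
So Theorem~\ref{t-alg} applies in each case. \qed

\medskip
If a member of $\F_H$ is wanted as the certificate, one more pass finds it: go through the vertices and delete each one whose removal keeps the answer positive.

\section{Discussion}\label{s-con}

For the bipartite graphs of Theorem~\ref{t-main} we may take $k=h$, so Theorem~\ref{t-path} bounds the order of the graphs in $\F_H$ by $O(h4^h)$.
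The bounds that~\cite{DDJKKOP23} obtains for the individual families are smaller, namely $O(h^22^h)$, and give polynomials of lower degree.
That paper also lists $\F_H$ explicitly for several small graphs~$H$.
Theorem~\ref{t-main} needs neither refinement, and we do not recover them.

The graphs of Section~\ref{s-small} do need their own argument, because $\F_H$ is finite only if $H$ is a pivot-minor of a forest, and hence bipartite.
To see this, suppose that the graphs in $\F_H$ have at most $c$ vertices, and subdivide every edge of $H$ exactly $2c$ times.
Pivoting as in Lemma~\ref{l-triangle} and deleting $u$ and $v$ removes the subdivision vertices two at a time.
So the subdivided graph has an induced subgraph in~$\F_H$.
This subgraph is a forest, since it has at most $c$ vertices and every cycle of the subdivided graph is longer than that.

Thus the graphs $H$ with $\F_H$ finite include all pivot-minors of paths and lie among the pivot-minors of forests.
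It would be interesting to determine them exactly.
Our method does not settle the cases $H=K_4$ and $H=C_3+P_1$, which were left open in~\cite{DDJKKOP23}.

\end{document}
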